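\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Kb}{\overline{K}}

\begin{document}
\title[Hopf-Galois Structures without Separability]
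{Hopf-Galois Structures of Squarefree Degree without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be any field extension of squarefree degree, not necessarily
normal or separable. We determine the Hopf-Galois structures of each
type on $L/K$, counting them when they are finite in number and
parametrising them otherwise. The main tool is a Greither-Pareigis
theorem for all extensions whose inseparable degree is prime. We also
prove a sharp finiteness theorem for these extensions, with no
restriction on the separable degree.
\end{abstract}

\maketitle

\section{Introduction}

Hopf-Galois theory goes back to Chase and Sweedler \cite{CS}, who
replaced the Galois group of a field extension by a Hopf algebra, with
inseparable extensions among the intended applications. (Definitions
are given in \S\ref{background}.) For separable extensions, Greither
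and Pareigis \cite{GP} described the Hopf-Galois structures by means
of permutation groups. Each structure then has a \emph{type}, which is
a finite group. In general the type is a finite group scheme over an
algebraic closure of the base field. We write $e(L/K,\mathcal T)$ for
the number of Hopf-Galois structures of type $\mathcal T$ on $L/K$.

Alabdali and Byott found this number for cyclic extensions of
squarefree degree \cite{AB18}, and then for all Galois extensions of
squarefree degree \cite[Theorem 2.2]{AB20}. Later work has allowed a
repeated prime in the degree \cite{CCD,AP}, or has dropped normality
for particular squarefree degrees, namely products of two primes
\cite{CrS,BML,Dar24} and degrees related to Cunningham chains
\cite{Dar25}. All of this rests on \cite{GP}, and so on separability.
At the other extreme, Chase \cite{Chase} showed that modular purely
inseparable extensions are Hopf-Galois, and Koch \cite{Koch}
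constructed families of structures, sometimes infinite, on primitive
purely inseparable extensions. We know of no earlier enumeration for
extensions which are neither separable nor purely inseparable.

In this paper we remove the Galois hypothesis from the theorem of
Alabdali and Byott altogether: Theorem \ref{main} treats every field
extension of squarefree degree and every type. The inseparable case is
governed by one new invariant, the number $t$ of conjugates of the
compositum of $L$ with the separable closure of $K$. When $t\le 2$,
the structures come in explicit families, and we count the families.
When $t\ge3$ there are only finitely many structures, although $L/K$
is inseparable, and we give an exact formula for their number. Most of
the argument needs only that the inseparable degree is prime. In that
generality we obtain a classification (Theorem \ref{GPp}) and a sharp
finiteness result (Theorem \ref{general}).

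The results are stated in \S\ref{statement}. The inseparable part of
the problem is solved in \S\S\ref{regular}--\ref{finite}, and the
count is carried out in \S\S\ref{holomorph}--\ref{counting}. We work
through an example in \S\ref{example}. Some special cases, among them
the formula of \cite{AB20}, are derived in \S\ref{special}.

\section{Group schemes of squarefree order and main results}
\label{statement}

Let $L/K$ be a finite extension inside an algebraic closure $\Kb$, let
$K^s$ be the separable closure of $K$, and let $\Pi=\Gal(K^s/K)$,
which also acts on $\Kb$. Put
$$ M=L\cap K^s, \qquad m=[M:K]. $$
Let $\Gamma$ be the Galois group of the normal closure of $M/K$, and
$\Gamma_0$ the subgroup fixing $M$. If $[L:K]$ is squarefree, then
either $L=M$, or $K$ has characteristic $p$ with $[L:M]=p$ and
$p\nmid m$. The possible types are then as follows.

\begin{lemma}\label{types}
Let $m$ be squarefree.
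\begin{itemize}
\item[(i)] Each group of order $m$ is isomorphic to
$G=\Z_e\rtimes C$ for a unique factorisation $m=de$ and a unique
cyclic subgroup $C$ of $\Z_e^\times$ of order $d$.
\item[(ii)] In characteristic $p$, each $\Kb$-group scheme of order
$pm$ whose identity component has order $p$ is of the form
$P\rtimes_\chi G$. Here $P$ is $\alpha_p$ or $\mu_p$, the group $G$
has order $m$ and acts on the Lie algebra of $P$ by a character
$\chi:G\to\Kb^\times$, and $\chi^{p-1}=1$ if $P=\mu_p$. Its
isomorphism class determines, and is determined by, $P$ and the
isomorphism class of the pair $(G,\chi)$.
\end{itemize}
\end{lemma}

Part (i) is \cite[Lemma 2.1]{AB20}. Part (ii) holds because a finite
$\Kb$-group scheme is the semidirect product of its identity component
and its reduced subgroup \cite[\S6.8]{Wat}, and the connected group
schemes of order $p$ are $\alpha_p$ and $\mu_p$ \cite{TO}, with
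automorphism groups $\Kb^\times$ and $\F_p^\times$. For $G$ as in (i),
let $g$ be the product of the primes $q\mid e$ modulo which $C$ is
nontrivial. This is the order of the commutator subgroup of $G$.

We next attach a local factor to each prime $q\mid m$, still with $m$
squarefree. Let $\Gamma_q$ be the intersection of the kernels of all
characters $s:\Gamma\to\F_q^\times$. As $\Gamma/\Gamma_q$ is abelian
of exponent dividing $q-1$,
$$ \Hom(\Gamma_q,\F_q)=\bigoplus_s V_s,\qquad
 V_s=\{h: h(\sigma\rho\sigma^{-1})=s(\sigma)h(\rho)
 \mbox{ for all }\sigma,\rho\}. $$
The homomorphisms vanishing on $\Gamma_0\cap\Gamma_q$ form a space
$\Lambda_q$ of dimension at most $1$, because
$[\Gamma_q:\Gamma_0\cap\Gamma_q]$ divides $m$. If $\Lambda_q=0$, we
set $\ell_q=0$. Otherwise, let $\Sigma_q$ be the set of $s$ for which
a generator of $\Lambda_q$ has a nonzero component in $V_s$. For a
character $\psi:\Gamma\to\F_q^\times$ trivial on $\Gamma_0$, put
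\begin{equation}\label{ell}
 \ell_q(\psi)=\sum_{s:\ \Sigma_q\subseteq\{s,\,s\psi^{-1}\}}
 w(s,\psi),
\end{equation}
where $w(s,\psi)=q$ if $s$ is trivial on $\Gamma_0$ and
$s\notin\{1,\psi\}$, and $w(s,\psi)=1$ otherwise. This sum has at most
two terms.

For $G=\Z_e\rtimes C$, let $\Psi$ be the set of surjective
homomorphisms $\psi:\Gamma\to C$ trivial on $\Gamma_0$. Writing
$\psi_q$ for the reduction of $\psi$ modulo $q$, we set
\begin{equation}\label{EG}
 E(G)=\sum_{\psi\in\Psi}\ \prod_{q\mid e}\ell_q(\psi_q).
\end{equation}
By a \emph{radical of degree $r$} we mean an element
$\theta\in M^\times$ with $\theta^r\in K$ and $[K(\theta):K]=r$. Given
such a $\theta$ and a character $\chi:G\to\Kb^\times$ of order $r$,
let $\Psi(\chi,\theta)$ consist of those $\psi\in\Psi$ for which
$\chi(\psi(\sigma))^e=(\sigma\theta/\theta)^e$ for all
$\sigma\in\Gamma$, and set
\begin{equation}\label{EGchi}
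 E(G,\chi,\theta)=\sum_{\psi\in\Psi(\chi,\theta)}\
 \prod_{q\mid e,\ q\nmid r}\ell_q(\psi_q).
\end{equation}

Now suppose that $[L:M]=p$, with $m$ arbitrary. Let $F\subseteq M$ be
the subfield of $K^s$ fixed by the stabiliser of $LK^s$ in $\Pi$, and
put
$$ t=[F:K]. $$
Thus $t$ is the number of conjugates of $LK^s$, and $t\mid m$. By
Lemma \ref{F} below, $t=1$ precisely when $L$ is the compositum of $M$
and a purely inseparable extension of $K$.

\begin{definition}\label{forms}
Suppose that $t\ge3$, and let $\theta$ be a radical of degree $t$.
\begin{itemize}
\item[(i)] We say that $L/K$ has \emph{$\alpha_p$-form with radical
$\theta$} if $L=M(y+\theta z)$ for some $y,z\in K^{1/p}$.
\item[(ii)] We say that $L/K$ has \emph{$\mu_p$-form with radical
$\theta$} if $t\mid p-1$ and $LK^s=K^s((bb')^{1/p})$, where
$b,b'\in(K^s)^\times$ satisfy
$$ \sigma b\equiv b^{\,\xi(\sigma)},\qquad
 \sigma b'\equiv (b')^{\,\xi(\sigma)\sigma\theta/\theta}
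 \qquad(\sigma\in\Pi) $$
modulo $p$th powers in $K^s$, for some continuous character
$\xi:\Pi\to\F_p^\times$.
\end{itemize}
\end{definition}

We will see that, when $p\nmid m$, the two forms exclude each other,
and $\theta$ is unique up to inversion and multiplication by
$K^\times$. Our main result is the following.

\begin{theorem}\label{main}
Let $L/K$ be any field extension of squarefree degree, and let
$G=\Z_e\rtimes C$ be a group of order $m$. If $L/K$ is separable, then
$$ e(L/K,G)=E(G). $$
Otherwise, let $\mathcal T=P\rtimes_\chi G$ be as in Lemma
\ref{types}, with $\chi$ of order $r$.
\begin{itemize}
\item[(i)] Let $t\ge3$. If $r=t$ and $L/K$ has $P$-form with radical
$\theta$, then
$$ e(L/K,\mathcal T)=E(G,\chi,\theta)+E(G,\chi,\theta^{-1}). $$
In all other cases $e(L/K,\mathcal T)=0$.
\item[(ii)] Let $t=2$, and write $F=K(\theta)$ with $\theta^2\in K$.
If $r=2$, the structures of type $\mathcal T$ form $E(G,\chi,\theta)$
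disjoint families. If $r\neq2$, there are none.
\item[(iii)] Let $t=1$. If $M$ contains a radical of degree $r$, the
structures of type $\mathcal T$ form $\varphi(\gcd(r,e))E(G)$ disjoint
families, where $\varphi$ is Euler's function. If not, there are none.
\end{itemize}
The families are given explicitly in Corollary \ref{families}. For
$P=\alpha_p$, each is parametrised by $\PP^{p-2}(K)$ if $r=1$ and by
$\PP^{2p-3}(K)$ if $r>1$. Every family is infinite, unless
$P=\alpha_2$ and $r=1$, when it has one member.
\end{theorem}

For arbitrary separable degree we have the following result. We say
that a Hopf-Galois structure on $M/K$ \emph{preserves} $K\theta$ if
its Hopf algebra maps this line into itself.

\begin{theorem}\label{general}
Let $L/K$ be a finite extension in characteristic $p$ with $[L:M]=p$.
\begin{itemize}
\item[(i)] Suppose that $t\ge3$ and, if $p=2$, that $t$ is not a power
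of $2$. Then the number of Hopf-Galois structures on $L/K$ is finite,
and is at most $m$ times the number on $M/K$. For every other pair
$(p,t)$, there is an extension with infinitely many structures.
\item[(ii)] Suppose that $t\ge3$ and $p\nmid m$. If $L/K$ has
$\alpha_p$-form or $\mu_p$-form with radical $\theta$, then the number
of Hopf-Galois structures on $L/K$ is exactly twice the number on
$M/K$ which preserve $K\theta$. Otherwise it is $0$.
\end{itemize}
\end{theorem}

\section{Background on Hopf-Galois Structures}\label{background}

A Hopf-Galois structure on $L/K$ is a finite-dimensional cocommutative
$K$-Hopf algebra $H$ for which $L$ is an $H$-module algebra and the
natural map $L\otimes_K H\to\mathrm{End}_K(L)$ is bijective.
Structures are taken up to isomorphism compatible with the action.
Equivalently, $\Spec L$ is a torsor under the finite group scheme
$\cG=\Spec H^*$ \cite{CS}. The type of the structure is the
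isomorphism class of $\cG_{\Kb}$.

Let $\cA$ be the automorphism group scheme of $L$, so that
$\cA(R)=\Aut_R(R\otimes_K L)$ for commutative $K$-algebras $R$. We
call a finite subgroup scheme \emph{regular} if it makes $\Spec L$ a
torsor, and similarly after extension of scalars. Torsor actions are
faithful, so Hopf-Galois structures correspond to regular subgroup
schemes of $\cA$. By Galois descent, these correspond to the
$\Pi$-stable regular subgroup schemes of $\cA_{K^s}$.

Let $I=\Gamma/\Gamma_0$ be the set of $K$-embeddings $M\to K^s$, and
let $i_0\in I$ be the inclusion. For $y\in M$ we write $y_i=i(y)$.
Over $K^s$, the automorphism group scheme of $M$ is the constant group
$\Perm(I)$. This gives the theorem of Greither and Pareigis \cite{GP}:
the Hopf-Galois structures on $M/K$ correspond to the set $\NN$ of
regular subgroups of $\Perm(I)$ normalised by $\Gamma$.

We also need two standard facts in characteristic $p$. First, taking
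Lie algebras gives a bijection from the connected subgroup schemes of
order $p$ in $\cA_{K^s}$ to the lines $K^sD$ of $K^s$-derivations of
$K^s\otimes_K L$ with $D^p\in K^sD$ \cite[II, \S7]{DG}. Second, let
$\Omega_k$ denote the module of absolute differentials of a field $k$.
Then
\begin{equation}\label{pdep}
 \rd b'\in k\,\rd b\iff b'\in k^p(b),
\end{equation}
and $\Omega_{k'}=k'\otimes_k\Omega_k$ when $k'/k$ is separable
algebraic \cite[\S\S25--26]{Mat}. In particular, $\rd b=0$ if and only
if $b\in k^p$. We write $\dlog b=\rd b/b$, and $\omega_i$ for the
image in $\Omega_{K^s}$ of $\omega\in\Omega_M$ under $i\in I$.

\section{Regular subgroup schemes}\label{regular}

In \S\S\ref{regular}--\ref{finite} we assume that $[L:M]=p$, but not
that $m$ is squarefree. Write $L=M(x)$ with $x^p=a\in M$, so that
$\rd a\ne0$. The use of exact and logarithmic differentials to compare
$\alpha_p$- and $\mu_p$-torsors is classical (see \cite[III,
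\S4]{Milne}). We apply it to the connected components of $\Spec L$
over $K^s$.

\begin{lemma}\label{F}
There are exactly $t$ distinct lines among the $K^s\,\rd a_i$, and $x$
may be chosen with $a\in F$. Moreover, $L\cap K^{1/p}\neq K$ if and
only if $t=1$.
\end{lemma}
\begin{proof}
By (\ref{pdep}), the field $LK^s$ and the line $K^s\,\rd a$ have the
same stabiliser. The subalgebra $LK^s$ of
$(K^s)^{1/p}=K^s\otimes_F F^{1/p}$ is stable under $\Gal(K^s/F)$, so
it equals $K^s(x')$ for some $x'\in F^{1/p}$. Taking invariants under
$\Gal(K^s/M)$ gives $L=M(x')$. Finally, an element of
$L\cap K^{1/p}$ outside $K$ generates $L$ over $M$, forcing $t=1$, and
if $t=1$ then $x'$ is such an element.
\end{proof}

Let $\partial$ be the $M$-derivation of $L$ with $\partial x=1$. For
$f\in L$, let $\tau(f)\in M$ be the coefficient of $x^{p-1}$ when $f$
is written in the basis $1,x,\ldots,x^{p-1}$. Every nonzero
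$K$-derivation of $L$ is $D_f=f^{-1}\partial$ for a unique
$f\in L^\times$.

\begin{lemma}\label{Df}
We have $D_f^p=\tau(f)f^{-p}D_f$, and
$\rd(y^p)=(D_fy)^pf^p\,\rd a$ in $\Omega_M$ for all $y\in L$.
\end{lemma}
\begin{proof}
Apply Hochschild's formula $(fD)^p=f^pD^p+(fD)^{p-1}(f)D$
\cite[Theorem 25.5]{Mat} with $D=D_f$. Since $\partial^p=0$ and
$\partial^{p-1}f=-\tau(f)$, this gives the first assertion. If
$y=\sum c_jx^j$ with $c_j\in M$, then $y^p=\sum c_j^pa^j$, so
$\rd(y^p)=(\partial y)^p\,\rd a$.
\end{proof}

We have $K^s\otimes_K L=\prod_{i\in I}L_i$, where
$L_i=K^s[x]/(x^p-a_i)$ is a field. Lemma \ref{Df} applies equally to
each $L_i/K^s$.

Let $\cG$ be a regular subgroup scheme of $\cA_{K^s}$. Over $\Kb$, any
orbit map identifies $\cG$ with $\Spec(\Kb\otimes_K L)$. Hence the
identity component $\cG^0$ has order $p$, each $\Spec L_i$ is a
$\cG^0$-torsor, and $\cG/\cG^0$ is a regular subgroup $N$ of
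$\Perm(I)$. (An automorphism lies over $\nu\in\Perm(I)$ if it takes
each factor $L_i$ to $L_{\nu i}$.) The Lie algebra of $\cG$ is a line
$K^sD$, where $D^p\in K^sD$ and $D$ is nonzero on every $L_i$. As
$\cG^0$ is commutative, the adjoint action on this line is through a
character $\chi:N\to(K^s)^\times$. We call $(K^sD,N,\chi)$ the
\emph{invariants} of $\cG$.

\begin{proposition}\label{split}
Let $D$ be a derivation of $\prod L_i$ with $D^p\in K^sD$, which acts
on $L_i$ as $f_i^{-1}\partial$ with $f_i\in L_i^\times$. Put
$\omega_i=f_i^p\,\rd a_i\in\Omega_{K^s}$. Let $N\subseteq\Perm(I)$ be
regular, and let $\chi:N\to(K^s)^\times$ be a character. There is at
most one regular subgroup scheme with invariants $(K^sD,N,\chi)$. It
exists if and only if
\begin{equation}\label{star}
 \omega_{\nu i}-\chi(\nu)^p\omega_i
 \mbox{ is independent of $i$, for each }\nu\in N,
\end{equation}
and, in the case $D^p\ne0$, also $\chi^{p-1}=1$.
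\end{proposition}
\begin{proof}
The last condition is necessary, since conjugation commutes with
taking $p$th powers. We assume it from now on. Rescaling $D$ does not
affect (\ref{star}), so we may suppose that $D^p=0$ (the additive
case) or $D^p=D$ (the multiplicative case).

The kernel of $D$ on $L_i$ is $K^s$. In the additive case $D$ is
nilpotent, so there is $y_i\in L_i$ with $Dy_i=1$. In the
multiplicative case $D$ has a nonzero eigenvalue in $\F_p$, and a
suitable power $y_i$ of an eigenvector satisfies $Dy_i=y_i$. In both
cases $L_i=K^s(y_i)$. Put $b_i=y_i^p$. By Lemma \ref{Df}, we have
$\omega_i=\rd b_i$, respectively $\omega_i=\dlog b_i$. The connected
subgroup scheme $P$ of order $p$ with Lie algebra $K^sD$ consists of
the automorphisms
$$ y_i\mapsto y_i+w\quad(w^p=0),\qquad\mbox{respectively}\qquad
 y_i\mapsto wy_i\quad(w^p=1), $$
where $w$ is the same for all $i$.

For $\nu\in N$, let $T_\nu(R)$ be the set of $R$-automorphisms $\phi$
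over $\nu$ with $\phi D\phi^{-1}=\chi(\nu)D$. This condition can be
tested on the $y_i$. In the additive case, the elements of $T_\nu(R)$
are therefore given by
$$ \phi(y_i)=\chi(\nu)^{-1}y_{\nu i}+z_i,\qquad
 z_i\in R,\quad z_i^p=\beta_i:=b_i-\chi(\nu)^{-p}b_{\nu i}. $$
In the multiplicative case, let $1\le j\le p-1$ represent
$\chi(\nu)^{-1}$. Then they are given by
$$ \phi(y_i)=z_iy_{\nu i}^j,\qquad
 z_i\in R,\quad z_i^p=\beta_i:=b_ib_{\nu i}^{-j}. $$
Thus $T=\coprod_\nu T_\nu$ is a finite subgroup scheme of $\cA_{K^s}$,
and these formulae show that $P$ is normal in $T$.

Right multiplication by $w\in P$ replaces every $z_i$ by $z_i+w$,
respectively $wz_i$. So $T_\nu/P$ has the coordinates
$u_i=z_i-z_{i_0}$, respectively $u_i=z_i/z_{i_0}$, for $i\neq i_0$,
and is defined by the equations
$$ u_i^p=\beta_i-\beta_{i_0},\qquad\mbox{respectively}\qquad
 u_i^p=\beta_i/\beta_{i_0}. $$
It has at most one $K^s$-point, and has one if and only if
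$\rd\beta_i$, respectively $\dlog\beta_i$, is independent of $i$. In
both cases this differential is
$\omega_i-\chi(\nu)^{-p}\omega_{\nu i}$. Hence the homomorphism
$(T/P)(K^s)\to N$ is injective, and is bijective exactly when
(\ref{star}) holds.

If $\cG$ has the given invariants, then $P\subseteq\cG\subseteq T$,
and $\cG/P$ is a constant subgroup of $T/P$ mapping onto $N$. So
(\ref{star}) holds, and $\cG$ is the preimage of $(T/P)(K^s)$.
Conversely, if (\ref{star}) holds, this preimage is an extension of
$N$ by $P$ with the given invariants. It is regular, because $N$ is
regular on $I$ and each $\Spec L_i$ is a $P$-torsor.
\end{proof}

We call $(N,\chi)$ an \emph{equivariant pair} if $N\in\NN$ and the
character $\chi:N\to(K^s)^\times$ satisfies
$\chi(\sigma\nu\sigma^{-1})=\sigma(\chi(\nu))$ for all $\sigma\in\Pi$
and $\nu\in N$. For such a pair, let
$$ W(N,\chi)=\{f\in L:\ \omega=f^p\,\rd a
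 \mbox{ satisfies (\ref{star})}\}. $$
This is a $K$-subspace of $L$. We call a line $Kf\subseteq L$ an
\emph{$\alpha_p$-line} if $\tau(f)=0$, and a \emph{$\mu_p$-line} if
$\tau(f)\in K^\times f^p$.

\begin{theorem}\label{GPp}
Let $[L:M]=p$. The Hopf-Galois structures on $L/K$ correspond
bijectively to the triples $(N,\chi,Kf)$ in which $(N,\chi)$ is an
equivariant pair and $Kf$ is a $P$-line in $W(N,\chi)$, where either
$P=\alpha_p$, or $P=\mu_p$ and $\chi^{p-1}=1$. The structure given by
such a triple has type $P\rtimes_\chi N$.
\end{theorem}
\begin{proof}
An element $\sigma\in\Pi$ takes $L_i$ to $L_{\sigma i}$. If $\cG$ has
invariants $(K^sD,N,\chi)$, then its conjugate by $\sigma$ has
invariants
$$ \bigl(K^s\,\sigma D\sigma^{-1},\ \sigma N\sigma^{-1},\
 \nu\mapsto\sigma(\chi(\sigma^{-1}\nu\sigma))\bigr). $$
By the uniqueness in Proposition \ref{split}, $\cG$ is $\Pi$-stable if
and only if $(N,\chi)$ is equivariant and $K^sD$ is $\Pi$-stable. The
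latter means that $K^sD$ is spanned by $D_f$ for some $f\in L^\times$,
unique up to $K^\times$. Any $D_f$ is nonzero on all the $L_i$, and by
Lemma \ref{Df} we have $D_f^p\in K^sD_f$ if and only if
$\tau(f)\in Kf^p$. Now apply Proposition \ref{split}.
\end{proof}

By a \emph{family} we mean the set of structures with given $N$,
$\chi$ and $P$.

\section{Derivations giving regular subgroup schemes}\label{derivations}

Throughout this section we assume that $p\nmid m$, and we choose $x$
with $a\in F$. We will find all the triples in Theorem \ref{GPp}. Note
that, as $M/K$ is separable, the $p$th powers of a $K$-basis of $M$
again form a basis.

For a radical $\theta$, let $\NN(\theta)$ be the set of $N\in\NN$ such
that $\chi_\theta(\nu):=\theta_{\nu i}/\theta_i$ is independent of
$i$, for each $\nu\in N$. This says that $\theta$ is an eigenvector
for $N$ in $K^s\otimes_K M$. So $\NN(\theta)$ corresponds to the
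structures on $M/K$ which preserve $K\theta$.

\begin{lemma}\label{radicals}
The map $(N,K\theta)\mapsto(N,\chi_\theta)$, where $\theta$ is a
radical and $N\in\NN(\theta)$, is a bijection onto the set of
equivariant pairs. The order of $\chi_\theta$ is the degree of
$\theta$, and $W(N,\chi_\theta)$ equals
$$ W(\theta):=\{f\in L: f^p\,\rd a\in\Omega_K+\theta^p\Omega_K\}. $$
\end{lemma}
\begin{proof}
Let $\chi$ be a character of $N\in\NN$, of order $r$. The vectors
$(\theta_i)$ in $K^s\otimes_K M=(K^s)^I$ with
$\theta_{\nu i}=\chi(\nu)\theta_i$ form a line. This line is
$\Pi$-stable if and only if $\chi$ is equivariant. It is then spanned
by some $\theta\in M^\times$, unique up to $K^\times$. The conjugates
of $\theta$ are its multiples by the $r$th roots of unity, so $\theta$
is a radical of degree $r$.

Each element of $\Omega_K+\theta^p\Omega_K$ clearly satisfies
(\ref{star}). Conversely, suppose that $\omega\in\Omega_M$ satisfies
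(\ref{star}). Subtracting $m^{-1}\sum_i\omega_i\in\Omega_K$, we may
assume that $\sum_i\omega_i=0$. Summing over $i$ then shows that the
constant in (\ref{star}) is $0$. Thus all conjugates of
$\theta^{-p}\omega$ coincide, and $\omega\in\theta^p\Omega_K$.
\end{proof}

\begin{proposition}\label{small-t}
Let $\theta$ be a radical.
\begin{itemize}
\item[(i)] If $t=1$ then $W(\theta)=K(x)+\theta K(x)$.
\item[(ii)] If $t\ge2$ and $0\neq f\in W(\theta)$, then $F=K(\theta)$,
and $f^p\,\rd a=\eta_0+\theta^p\eta_1$ with
$\eta_0,\eta_1\in\Omega_K$ linearly independent.
\item[(iii)] If $t=2$ and $F=K(\theta)$, then $W(\theta)=F(x)$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Here $\rd a\in\Omega_K$, so $f\in W(\theta)$ if and only if
$f^p\in K+K\theta^p$. Take a $K$-basis $(\epsilon_j)$ of $M$
containing $1$, and also $\theta$ if $\theta\notin K$. Write
$f=\sum c_j\epsilon_j$ with $c_j\in K(x)$. Then
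$f^p=\sum c_j^p\epsilon_j^p$ with $c_j^p\in K$, and the claim follows.

(ii) If $\eta_0$ and $\eta_1$ were dependent, the line $K^s\,\rd a$
would be $\Pi$-stable. So they are independent, and $\sigma\in\Pi$
stabilises this line if and only if it fixes $\theta$.

(iii) Here $\Omega_K+\theta^p\Omega_K=\Omega_F$ contains $\rd a$. So
$f\in W(\theta)$ if and only if $f^p\in F$. Arguing as in (i), over
$F$, this means that $f\in F(x)$.
\end{proof}

\begin{corollary}\label{families}
Let $\theta$ be a radical of degree $r$ and let $N\in\NN(\theta)$.
Suppose that $t=1$, or that $t=2$ and $F=K(\theta)$. Then
$$ W(\theta)=\bigoplus_{j=0}^{p-1}(K+K\theta)x^j. $$
The family attached to $(N,\chi_\theta,\alpha_p)$ is parametrised by
the lines in the sum of the terms with $j\le p-2$. These form
$\PP^{p-2}(K)$ if $r=1$ and $\PP^{2p-3}(K)$ if $r>1$. If $r\mid p-1$,
the family attached to $(N,\chi_\theta,\mu_p)$ is parametrised by the
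lines spanned by the nonzero $\sum c_jx^j\in W(\theta)$ with
$c_{p-1}\in K^\times\sum c_j^pa^j$. This family is infinite.
\end{corollary}
\begin{proof}
Only the last assertion remains to be proved. For $b\in K$ and
$f=(x+b)^{-1}$, the derivation $D_f=(x+b)\partial$ satisfies
$D_f^p=D_f$. These $f$ span distinct lines in $W(\theta)$, and $K$ is
infinite because it is imperfect.
\end{proof}

For $t\ge3$ we need a fact about radicals which depends on the
characteristic being positive.

\begin{lemma}\label{mobius}
Let $\vartheta,\vartheta'$ be radicals of degree $t\ge3$. Suppose that
$\vartheta'=(\alpha\vartheta+\beta)/(\gamma\vartheta+\delta)$, with
coefficients in $K$ and $\alpha\delta\neq\beta\gamma$. Then
$\beta=\gamma=0$ or $\alpha=\delta=0$.
\end{lemma}
\begin{proof}
Put $b=(\vartheta')^t$. The polynomial
$(\alpha X+\beta)^t-b(\gamma X+\delta)^t$ vanishes at $\vartheta$, so
is a scalar multiple of $X^t-\vartheta^t$. As $p\nmid t$, the
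coefficients of $X$ and $X^{t-1}$ give
$$ \alpha\beta^{t-1}=b\gamma\delta^{t-1},\qquad
 \alpha^{t-1}\beta=b\gamma^{t-1}\delta. $$
If one of $\alpha,\beta,\gamma,\delta$ vanishes, then
$\alpha\beta=\gamma\delta=0$ and the conclusion follows. Otherwise,
$\zeta=\alpha\delta/(\beta\gamma)$ satisfies $\zeta^{t-2}=1$ and
$b=\zeta(\beta/\delta)^t$. As $X^t-b$ is irreducible over $K$, so is
$X^t-\zeta$.

If an odd prime $q$ divides $t$, then $\zeta$ has order prime to $q$,
and so is a $q$th power in $K$. This contradicts irreducibility. Hence
$4\mid t$, and one of $\pm\zeta$ has odd order. Thus $\zeta=\pm c^4$
with $c\in K$. Both $Y^4-1$ and $Y^4+1$ are reducible over $\F_p$, so
we again have a contradiction.
\end{proof}

\begin{proposition}\label{two}
Let $t\ge3$ and $0\neq f\in W(\theta)$. Then the pairs
$(K\theta',Kf')$, with $\theta'$ a radical and $0\ne f'\in
W(\theta')$, are precisely
$$ (K\theta,Kf)\quad\mbox{and}\quad(K\theta^{-1},K\theta^{-1}f). $$
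These are distinct. If one of $Kf$, $K\theta^{-1}f$ is an
$\alpha_p$-line, so is the other. The same holds for $\mu_p$-lines if
$t\mid p-1$.
\end{proposition}
\begin{proof}
Clearly $\theta^{-1}f\in W(\theta^{-1})$. By Proposition
\ref{small-t}(ii), $\theta$ has degree $t$, so $\theta^2\notin K$ and
the two pairs are distinct.

Given any pair $(K\theta',Kf')$, write
$f^p\,\rd a=\eta_0+\theta^p\eta_1$ and
$(f')^p\,\rd a=\eta_0'+(\theta')^p\eta_1'$. Both $\eta_0,\eta_1$ and
$\eta_0',\eta_1'$ are bases for the $K^s$-span of the $\rd a_i$. So
$\eta_0=\delta\eta_0'+\beta\eta_1'$ and
$\eta_1=\gamma\eta_0'+\alpha\eta_1'$, with coefficients in $K$ and
$\alpha\delta\ne\beta\gamma$. Comparing coefficients, we find
$$ (f/f')^p=\gamma\theta^p+\delta,\qquad
 (\theta')^p=\frac{\alpha\theta^p+\beta}{\gamma\theta^p+\delta}. $$
Apply Lemma \ref{mobius} to $\theta^p$ and $(\theta')^p$, and recall
that $L\cap K^{1/p}=K$. If $\beta=\gamma=0$ we obtain the first pair,
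and if $\alpha=\delta=0$ we obtain the second. Finally, replacing $f$
by $\theta^{-1}f$ multiplies $\tau(f)f^{-p}$ by $\theta^{p-1}$, which
lies in $K$ if $t\mid p-1$.
\end{proof}

\begin{proposition}\label{normal-form}
Let $t\ge3$, and let $\theta$ be a radical of degree $t$. Let
$P=\alpha_p$, or let $P=\mu_p$ with $t\mid p-1$. Then $W(\theta)$
contains a $P$-line if and only if $L/K$ has $P$-form with radical
$\theta$.
\end{proposition}
\begin{proof}
Let $P=\alpha_p$. The $\alpha_p$-lines are spanned by the elements
$f=\partial x'$ with $x'\in L\setminus M$, and then
$f^p\,\rd a=\rd((x')^p)$. Take a $K$-basis $(\epsilon_j)$ of $M$ with
$\epsilon_0=1$ and $\epsilon_1=\theta$, and write
$(x')^p=\sum c_j\epsilon_j^p$ with $c_j\in K$. Then $f\in W(\theta)$
if and only if $\rd c_j=0$, that is $c_j\in K^p$, for all $j\ge2$.
This says that $x'\in K^{1/p}+\theta K^{1/p}+M$, and the result
follows.

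Now let $P=\mu_p$, and let $Kf\subseteq W(\theta)$ be a $\mu_p$-line,
with $D_f^p=cD_f$. Write $\omega=f^p\,\rd a=\eta_0+\theta^p\eta_1$.
Choose $\lambda\in K^s$ with $\lambda^{p-1}=c$, and put
$\xi(\sigma)=\sigma\lambda/\lambda$. As
$(D_f/\lambda)^p=D_f/\lambda$, the proof of Proposition \ref{split}
shows that every $\lambda^p\omega_i$ lies in the $\F_p$-space
$\dlog(K^s)^\times$. The ratios $\theta_i/\theta$ lie in $\F_p$ and
are not all equal. Hence $\lambda^p\eta_0=\dlog b$ and
$(\lambda\theta)^p\eta_1=\dlog b'$ for some $b$, $b'$. Since the
kernel of $\dlog$ consists of the $p$th powers, $b$ and $b'$ satisfy
the congruences of Definition \ref{forms}. Also $\dlog(bb')$ spans
$K^s\,\rd a$, so $LK^s=K^s((bb')^{1/p})$ by (\ref{pdep}).

Conversely, let $b$, $b'$, $\xi$ be as in Definition \ref{forms}. By
Hilbert's Theorem 90, $\xi(\sigma)=\sigma\lambda/\lambda$ for some
$\lambda\in(K^s)^\times$. Then $\lambda^{p-1}\in K$, and both
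$\lambda^{-p}\dlog b$ and $(\lambda\theta)^{-p}\dlog b'$ lie in
$\Omega_K$. Put $y=(bb')^{1/p}$ and $f=\partial y/(\lambda y)\in
LK^s$. Then $f\neq0$, and
$$ f^p\,\rd a=\lambda^{-p}\dlog(bb')\in\Omega_K+\theta^p\Omega_K. $$
In particular $f^p\in M$, so $f$ is fixed by $\Gal(K^s/M)$ and lies in
$L$. As $D_fy=\lambda y$, we have $D_f^p=\lambda^{p-1}D_f$. Thus $Kf$
is a $\mu_p$-line in $W(\theta)$.
\end{proof}

Propositions \ref{two} and \ref{normal-form} justify the remark after
Definition \ref{forms}. With Theorem \ref{GPp}, Lemma \ref{radicals}
and Proposition \ref{small-t}(ii), they also give the following.

\begin{corollary}\label{large-t}
Let $t\ge3$. If $L/K$ has $P$-form with radical $\theta$, then each
$N\in\NN(\theta)$ gives exactly two Hopf-Galois structures on $L/K$,
of types $P\rtimes_{\chi_\theta}N$ and
$P\rtimes_{\chi_\theta^{-1}}N$, and there are no others. If $L/K$ has
neither form, it admits no Hopf-Galois structure.
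\end{corollary}

This proves Theorem \ref{general}(ii).

\section{Finiteness in arbitrary degree}\label{finite}

We now allow $p$ to divide $m$.

\begin{proposition}\label{rigid}
Let $t\ge3$, and let $(N,\chi)$ be an equivariant pair with
$\dim_K W(N,\chi)\ge2$. Then $p=2$, $\chi=1$, and $t$ is a power of
$2$.
\end{proposition}
\begin{proof}
Take independent $f,f'\in W(N,\chi)$, and put $\omega=f^p\,\rd a$ and
$h=(f'/f)^p\in M$. By Lemma \ref{F}, $h\notin K$. So the fibres of
$i\mapsto h_i$ have size at most $m/2$, while those of
$i\mapsto\lambda_i:=K^s\omega_i$ have size $m/t\le m/3$. Call
$i,j\in I$ \emph{linked} if $h_i=h_j$ or $\lambda_i=\lambda_j$. As
$1/2+1/3<1$, some pair is not linked.

Put $z_i=(\omega_i,h_i\omega_i)\in\Omega_{K^s}\oplus\Omega_{K^s}$. By
(\ref{star}), there are vectors $c_\nu$ with
\begin{equation}\label{affine}
 z_{\nu i}=\chi(\nu)^pz_i+c_\nu\qquad(\nu\in N,\ i\in I).
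\end{equation}
The quadratic map $Q(\eta,\eta')=\eta\wedge\eta'$ vanishes at each
$z_i$, and $Q(z_i-z_j)=(h_i-h_j)\,\omega_i\wedge\omega_j$. Hence $i$
and $j$ are linked if and only if $Q(z_i-z_j)=0$.

We claim that $i$ and $\nu i$ are linked whenever $\chi(\nu)\ne-1$.
Indeed, by (\ref{affine}), the quadratic polynomial
$Q(z_i+X(z_{\nu i}-z_i))$ vanishes at the three distinct values
$X=0$, $1$, $1+\chi(\nu)^p$, which correspond to $z_i$, $z_{\nu i}$,
$z_{\nu^2i}$. So its leading coefficient $Q(z_{\nu i}-z_i)$ is $0$.

Suppose that $p$ is odd. Let $\nu\in\ker\chi$, and write
$c_\nu=(\eta,\eta')$. For each $i$, the claim shows that either
$\eta'=h_i\eta$ or $\eta,\eta'\in\lambda_i$. If $c_\nu\ne0$, these
conditions hold for at most $m/2$ and $m/3$ indices respectively,
which is impossible. So $z_i$ is constant on the orbits of $\ker\chi$,
and therefore $\chi$ has order at least $t\ge3$. Now choose $\nu$ so
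that $\chi(\nu)$ generates $\chi(N)$, and fix $i$. Every $z_j$ has the
form $z_{\nu^li}$, so lies on the line through $z_i$ and $z_{\nu i}$.
As $Q(z_{\nu i}-z_i)=0$ by the claim, all pairs are linked. This is a
contradiction.

So $p=2$. Suppose that $\chi\ne1$, so that $\chi$ has order at least
$3$, and let $i,j$ be an unlinked pair. By the claim, they lie in the
same orbit of $\ker\chi$, and each index $l$ outside this orbit is
linked to both. As $h_i\ne h_j$, we have
$\lambda_l\in\{\lambda_i,\lambda_j\}$. The two corresponding fibres
then contain at least $2m/3+2$ indices, a contradiction. Thus
$\chi=1$.

By (\ref{affine}), the points $z_i$ now form an orbit of a finite
group of translations, so their number is a power of $2$. They are
permuted transitively by $\Pi$ and map equivariantly onto the $t$
lines $\lambda_i$. Hence $t$ divides their number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
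Under the stated hypothesis, Theorem \ref{GPp} and Proposition
\ref{rigid} give at most one structure for each equivariant pair. Each
$N\in\NN$ has at most $m$ characters, so the bound follows.

For the remaining pairs $(p,t)$, let $w,b,c$ be indeterminates. If
$t=1$, Corollary \ref{families} gives infinitely many structures on
$\F_p(b^{1/p})/\F_p(b)$. If $t=2$ and $p$ is odd, it does the same for
$K=\F_p(w,b,c)$ and $L=K(\sqrt w,\,b^{1/p}+\sqrt w\,c^{1/p})$.

Finally, let $p=2$ and let $t\ge2$ be a power of $2$. Take
$K=\F_t(w,b,c)$ and $M=K(y)$ with $y^t-y=w$. Then $M/K$ is Galois, and
$\Gamma$ acts by $y\mapsto y+\gamma$ for $\gamma\in\F_t$. Put
$a=b+y^2c$. The conjugates of $\rd a=\rd b+y^2\,\rd c$ span $t$
distinct lines. For $f\in K+Ky$ we have $\tau(f)=0$ and
$f^2\,\rd a=f^2\,\rd b+(fy)^2\,\rd c$. Each element of $\Gamma$
changes $f$ and $fy$ by elements of $K$, so $f\in W(\Gamma,1)$. Thus
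$W(\Gamma,1)$ contains infinitely many $\alpha_2$-lines.
\end{proof}

\section{The holomorph of $G$}\label{holomorph}

From now on $m$ is squarefree. It remains to count the groups in $\NN$
and in $\NN(\theta)$ by type. As in \cite{AB18,AB20}, we pass to the
holomorph and work one prime at a time, but we use cocycles in place
of generators of $\Gamma$. The characteristic of $K$ plays no role in
this section.

Write the elements of $G=\Z_e\rtimes C$ as pairs $(u,c)$. By
\cite[Lemma 4.1]{AB18}, $|\Aut(G)|=g\varphi(e)$. So the automorphisms
are precisely the maps
\begin{equation}\label{aut}
 (u,c)\mapsto(su+v(c-1),c)\qquad(s\in\Z_e^\times,\ v\in\Z_e),
\end{equation}
in which only $v$ modulo $g$ matters. The normaliser $\Hol(G)$ of the
left translations in $\Perm(G)$ therefore consists of the maps
\begin{equation}\label{hol}
 (u,c)\mapsto(su+b+b'c,\ c_0c)\qquad
 (s\in\Z_e^\times,\ b,b'\in\Z_e,\ c_0\in C).
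\end{equation}

By a \emph{chart} we mean a bijection $\phi:I\to G$ with $\phi(i_0)=1$
and $\phi\Gamma\phi^{-1}\subseteq\Hol(G)$. The rule
$\phi(\nu i_0)=\iota(\nu)$ gives a bijection between charts and pairs
$(N,\iota)$, where $N\in\NN$ and $\iota:N\to G$ is an isomorphism.
This is Byott's translation \cite{Byo96}. We regard $\phi$ as a
function on $\Gamma$, and write
$\phi(\sigma)=(u(\sigma),\psi(\sigma))$.

We first study the functions which can occur as $u$ modulo a prime
$q\mid m$. For a character $s:\Gamma\to\F_q^\times$, let $Z_s$ be the
space of \emph{$s$-cocycles}, that is, functions $u:\Gamma\to\F_q$
with $u(\sigma\rho)=u(\sigma)+s(\sigma)u(\rho)$. Since $\Gamma_q$ has
index prime to $q$, the inflation-restriction sequence gives two
facts.
\begin{itemize}
\item[(a)] Restriction to $\Gamma_q$ maps $Z_s$ onto $V_s$, with
kernel $\F_q(s-1)$.
\item[(b)] An $s$-cocycle on a subgroup $J\subseteq\Gamma$ which
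vanishes on $J\cap\Gamma_q$ is a multiple of $(s-1)|_J$. In
particular, it is not surjective.
\end{itemize}

Let $\psi:\Gamma\to\F_q^\times$ be a character trivial on $\Gamma_0$.
Let $U_s$ be the space of functions $u:\Gamma\to\F_q$ such that
$u(1)=0$ and, for each $\sigma$, there are
$b(\sigma),b'(\sigma)\in\F_q$ with
\begin{equation}\label{law}
 u(\sigma\rho)=s(\sigma)u(\rho)+b(\sigma)+b'(\sigma)\psi(\rho)
 \quad\mbox{for all }\rho\in\Gamma.
\end{equation}
Taking $\rho=1$ gives $u=b+b'$, so that
\begin{equation}\label{law-ker}
 u(\sigma\rho)=u(\sigma)+s(\sigma)u(\rho)
 \quad\mbox{whenever }\psi(\rho)=1.
\end{equation}
A \emph{$\psi$-coordinate} is an element of some $U_s$ which vanishes
on $\Gamma_0$ but not identically on $\Gamma_q$. It is not a linear
combination of $1$ and $\psi$, so it determines $s$. By (a) and (b),
we have:
\begin{itemize}
\item[(c)] A surjective $s$-cocycle vanishing on $\Gamma_0$ is a
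$1$-coordinate, and its existence implies that $\Sigma_q=\{s\}$.
\end{itemize}

\begin{lemma}\label{coords}
The number of $\psi$-coordinates is $(q-1)\ell_q(\psi)$ if $\psi=1$,
and $q(q-1)\ell_q(\psi)$ if $\psi\ne1$.
\end{lemma}
\begin{proof}
We first show that $U_s=Z_s+\psi Z_{s\psi^{-1}}$. The inclusion
$\supseteq$ is immediate, and equality for $\psi=1$ follows from
(\ref{law-ker}). If $\psi\ne1$, then $b$ and $b'$ in (\ref{law}) are
unique. Expanding $u(\sigma\sigma'\rho)$ in two ways gives
$$ b(\sigma\sigma')=b(\sigma)+s(\sigma)b(\sigma'),\qquad
 b'(\sigma\sigma')=b'(\sigma)\psi(\sigma')+s(\sigma)b'(\sigma'). $$
So $b\in Z_s$ and $b'/\psi\in Z_{s\psi^{-1}}$, as required.

By (a), restriction to $\Gamma_q$ maps $U_s$ onto
$V_s+V_{s\psi^{-1}}$. This sum is direct if $\psi\neq1$, so in all
cases the kernel $B$ is spanned by $s-1$ and $s-\psi$, or equivalently
by $s-1$ and $\psi-1$. A coordinate restricts to a nonzero element of
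$\Lambda_q$. Thus $U_s$ contains no coordinate unless $\Lambda_q\ne0$
and $\Sigma_q\subseteq\{s,s\psi^{-1}\}$.

If these conditions hold, each of the $q-1$ nonzero elements of
$\Lambda_q$ extends to some $u\in U_s$. By (\ref{law-ker}) and (b),
$u$ agrees on $\Gamma_0$ with a multiple of $s-1$, so we may choose
$u$ to vanish there. The possible choices form a coset of
$B_0=\{v\in B:v|_{\Gamma_0}=0\}$. Now $B_0=\F_q(\psi-1)$ if $s$ is
nontrivial on $\Gamma_0$, and $B_0=B$ otherwise. Distinct characters
are linearly independent, so $|B_0|=w(s,\psi)\,|\F_q(\psi-1)|$.
Summing over $s$ gives the result.
\end{proof}

\begin{lemma}\label{charts}
A function $\phi=(u,\psi):\Gamma\to G$ defines a chart if and only if
$\psi\in\Psi$ and, for every prime $q\mid e$, the reduction $u_q$ of
$u$ modulo $q$ is a $\psi_q$-coordinate.
\end{lemma}
\begin{proof}
Let $\phi$ be a chart. By (\ref{hol}), $\psi\in\Psi$, and $u_q$
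satisfies (\ref{law}) with $\psi_q$ and some function
$s:\Gamma\to\F_q^\times$. Also $u_q$ vanishes on $\Gamma_0$ and maps
$\ker\psi_q$ onto $\F_q$. So $u_q$ lies outside the span of $1$ and
$\psi_q$. As this span is stable under left translation, $s$ is a
character. By (\ref{law-ker}) and (b), with $J=\ker\psi_q$, the
function $u_q$ does not vanish identically on $\Gamma_q$.

Conversely, suppose that the conditions hold. By (\ref{hol}),
(\ref{law}) and the Chinese Remainder Theorem, for each $\sigma$ there
is $h_\sigma\in\Hol(G)$ with $\phi(\sigma\rho)=h_\sigma(\phi(\rho))$
for all $\rho$. So left translation permutes the fibres of $\phi$, and
these are the left cosets of a subgroup $J\supseteq\Gamma_0$. As
$J\subseteq\ker\psi$, the index of $J$ is divisible by $d$. For
$q\mid e$, the nonzero homomorphism $u_q|_{\Gamma_q}$ vanishes on
$J\cap\Gamma_q$. Hence $q$ divides
$[\Gamma_q:J\cap\Gamma_q]=[J\Gamma_q:J]$. It follows that $m$ divides
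$[\Gamma:J]$. So $J=\Gamma_0$, and $\phi$ is a chart.
\end{proof}

\section{Counting Hopf-Galois Structures}\label{counting}

\begin{lemma}\label{count}
Let $G=\Z_e\rtimes C$ have order $m$, and let $\chi:G\to\Kb^\times$ be
a character of order $r$.
\begin{itemize}
\item[(i)] The number of $N\in\NN$ isomorphic to $G$ is $E(G)$.
\item[(ii)] If $\theta$ is a radical of degree $r$, the number of
$N\in\NN(\theta)$ with $(N,\chi_\theta)\cong(G,\chi)$ is
$E(G,\chi,\theta)$.
\item[(iii)] If $M$ contains a radical of degree $r$, the number of
equivariant pairs isomorphic to $(G,\chi)$ is
$\varphi(\gcd(r,e))E(G)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $\psi\in\Psi$, we have $\psi_q\ne1$ exactly when $q\mid g$. By
Lemmas \ref{coords} and \ref{charts}, there are $g\varphi(e)E(G)$
charts. Each $N\cong G$ accounts for $|\Aut(G)|=g\varphi(e)$ of them.

(ii) Put $r_1=\gcd(r,e)$. Then $\chi(u,c)=\zeta^u\chi(c)$ with $\zeta$
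of order $r_1$. Since $\chi$ kills the commutator subgroup,
$\gcd(r_1,g)=1$. The automorphism (\ref{aut}) fixes $\chi$ if and only
if $s\equiv1\pmod{r_1}$, so
\begin{equation}\label{aut-chi}
 |\Aut(G,\chi)|=g\varphi(e/r_1).
\end{equation}
Let the chart $\phi=(u,\psi)$ correspond to $(N,\iota)$. Then
$N\in\NN(\theta)$ and $\chi_\theta=\chi\circ\iota$ if and only if
$\chi(\phi(\sigma))=\sigma\theta/\theta$ for all $\sigma$. As
$\gcd(d,e)=1$, this is equivalent to the two equations
$$ \chi(\psi(\sigma))^e=(\sigma\theta/\theta)^e,\qquad
 \zeta^{\,d\cdot u(\sigma)}=(\sigma\theta/\theta)^d. $$
The first says that $\psi\in\Psi(\chi,\theta)$. The second prescribes
$u_q$ for each $q\mid r_1$. Its right-hand side is a cocycle onto the
$r_1$th roots of unity, trivial on $\Gamma_0$, so by (c) each
prescribed $u_q$ is a $1$-coordinate. There is no further condition on
the other $u_q$. We therefore obtain
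$g\varphi(e/r_1)E(G,\chi,\theta)$ charts, and we divide by
(\ref{aut-chi}).

(iii) By (\ref{aut-chi}), each $N\cong G$ in $\NN$ has $\varphi(r_1)$
characters $\chi'$ with $(N,\chi')\cong(G,\chi)$. We show that all of
them are equivariant. It suffices to treat a character $\chi'$ of
prime order $q\mid r$. Its kernel is the only normal subgroup of index
$q$ in $N$, so $\Gamma$ acts on $N/\ker\chi'\cong\F_q$ by some
character $s$. Define $\nu_\sigma\in N$ by
$\nu_\sigma i_0=\sigma i_0$. Then
$\nu_{\sigma\rho}=(\sigma\nu_\rho\sigma^{-1})\nu_\sigma$, so the image
of $\nu_\sigma$ in $\F_q$ is a surjective $s$-cocycle vanishing on
$\Gamma_0$. A radical of degree $q$ gives another such cocycle, for
the character by which $\Gamma$ acts on the $q$th roots of unity. By
(c) the two characters agree, which means that $\chi'$ is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The separable case is Lemma \ref{count}(i). Otherwise $[L:M]=p$ and
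$p\nmid m$, so \S\ref{derivations} applies.

If $t\ge3$, the formula follows from Corollary \ref{large-t} on
applying Lemma \ref{count}(ii) to $\theta$ and to $\theta^{-1}$.

If $t=2$, then $p$ is odd, and $F$ is generated by a radical $\theta$
which is unique up to $K^\times$. By Lemma \ref{radicals} and
Proposition \ref{small-t}(ii), only the pairs $(N,\chi_\theta)$ with
$N\in\NN(\theta)$ give structures. By Corollary \ref{families}, each
such pair isomorphic to $(G,\chi)$ gives one family of type
$\mathcal T$. These pairs are counted by Lemma \ref{count}(ii).

If $t=1$, every equivariant pair isomorphic to $(G,\chi)$ gives one
family of type $\mathcal T$. By Lemma \ref{radicals} there is no such
pair unless $M$ contains a radical of degree $r$, and then Lemma
\ref{count}(iii) applies.

The assertions on the sizes of the families follow from Corollary
\ref{families}, since $K$ is infinite.
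\end{proof}

\section{An example of degree $42$}\label{example}

Let $K=\F_4(w,b,c)$, with $w,b,c$ indeterminates, and let
$M=\F_{64}(w^{1/7},b,c)$. Then $M/K$ is Galois, with nonabelian group
of order $21$. Let $\kappa$ be the character giving the action on the
$7$th roots of unity. By (c) in \S\ref{holomorph}, we have
$\Sigma_3=\{1\}$ and $\Sigma_7=\{\kappa\}$, so
$$ \ell_3(1)=1,\qquad \ell_7(1)=7,\qquad
 \ell_7(\kappa)=\ell_7(\kappa^{-1})=8. $$
Let $\theta^{(1)}=1$, let $\theta^{(3)}$ be a primitive $9$th root of
unity, and put $\theta^{(7)}=w^{1/7}$ and
$\theta^{(21)}=\theta^{(3)}\theta^{(7)}$. Each $\theta^{(t)}$ is a
radical of degree $t$, and
$$ L^{(t)}=M\bigl(\sqrt b+\theta^{(t)}\sqrt c\,\bigr) $$
is an extension of $K$ of degree $42$ with invariant $t$.

Table \ref{table} shows the structures of type
$\alpha_2\rtimes_\chi G$, as given by Theorem \ref{main}. An entry
$j\,\PP^1$ means $j$ families, each parametrised by $\PP^1(K)$. The
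two characters of order $3$ of $C_7\rtimes C_3$ give different types,
and the last column applies to each of them.

\begin{table}[ht]
\centerline{
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
 & \multicolumn{4}{c|}{$G=C_{21}$} &
   \multicolumn{2}{c|}{$G=C_7\rtimes C_3$}\\ \cline{2-7}
 & $r=1$ & $r=3$ & $r=7$ & $r=21$ & $r=1$ & $r=3$\\ \hline
$t=1$ & $7$ & $14\,\PP^1$ & $42\,\PP^1$ & $84\,\PP^1$ & $16$ &
 $16\,\PP^1$\\ \hline
$t=3$ & $0$ & $14$ & $0$ & $0$ & $0$ & $16$\\ \hline
$t=7$ & $0$ & $0$ & $2$ & $0$ & $0$ & $0$\\ \hline
$t=21$ & $0$ & $0$ & $0$ & $2$ & $0$ & $0$\\ \hline
\end{tabular}}
\vskip3mm
\caption{Structures of type $\alpha_2\rtimes_\chi G$ on $L^{(t)}/K$.}
\label{table}
\end{table}

The types $\mu_2\times G$ occur only for $t=1$. Thus $L^{(3)}/K$ has
exactly $46$ Hopf-Galois structures, while $L^{(7)}/K$ and
$L^{(21)}/K$ have exactly $2$ each. On the other hand, for
$\theta=\theta^{(7)}$ the extension
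$M(\sqrt b+\theta\sqrt c+\theta^2\sqrt w\,)/K$ has none. This follows
from Proposition \ref{small-t}(ii), since here the $\rd a_i$ span a
space of dimension $3$.

\section{Special Cases}\label{special}

\subsection{When $L/K$ is Galois}

Let $\gamma$ be the order of the commutator subgroup of $\Gamma$. For
$q\mid\gamma$, let $\kappa_q$ be the character by which $\Gamma$ acts
on its subgroup of order $q$. Lemma \ref{types}(i) and (c) in
\S\ref{holomorph} give $\Sigma_q=\{\kappa_q\}$ if $q\mid\gamma$, and
$\Sigma_q=\{1\}$ otherwise.

So if $q\nmid\gamma$, we have $\ell_q(1)=1$ and $\ell_q(\psi)=2$ for
$\psi\ne1$. If $q\mid\gamma$, then $\ell_q(1)=q$, and for $\psi\ne1$
we have $\ell_q(\psi)=2q$, $q+1$ or $2$, according as $\psi$ equals
none, exactly one or both of $\kappa_q$ and $\kappa_q^{-1}$. The set
$\Psi$ is empty unless $\gamma\mid e$. In that case it has
$\varphi(d)$ elements, and
$$ e(L/K,G)=\gamma\,\Bigl(\prod_{q\mid g}2\Bigr)
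 \Bigl(\prod_{q\in T}\frac1q\Bigr)
 \sum_{\psi\in\Psi}\ \prod_{q\in S_\psi}\frac{q+1}{2q}. $$
Here $T$ and $S_\psi$ consist of the primes $q\mid\gcd(g,\gamma)$ with
$\psi_q=\kappa_q^{\pm1}$ for which $\kappa_q$ has order $2$,
respectively order greater than $2$. (The set $T$ does not depend on
$\psi$.) On collecting equal terms, this is \cite[Theorem 2.2]{AB20}.

\subsection{When $M/K$ is cyclic}

The next result is an inseparable counterpart of \cite[Theorem
1]{AB18}.

\begin{corollary}
Let $L/K$ be inseparable of squarefree degree, with $M/K$ cyclic and
$t\ge3$. If $L/K$ has $P$-form and $\chi$ has order $t$, then
$$ e(L/K,P\rtimes_\chi G)=
 2\,\varphi\Bigl(\frac{d}{\gcd(d,t)}\Bigr)\prod_{q\mid g}2. $$
\end{corollary}
\begin{proof}
All the $\Sigma_q$ are $\{1\}$, so each term in (\ref{EGchi}) equals
$\prod_{q\mid g}2$. By (c) in \S\ref{holomorph}, the $t$th roots of
unity lie in $K$, so $\sigma\mapsto\sigma\theta/\theta$ is a character
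of order $t$. Hence each of $\Psi(\chi,\theta^{\pm1})$ has
$\varphi(d)/\varphi(\gcd(d,t))$ elements.
\end{proof}

\begin{remark}
Both forms in Definition \ref{forms} occur whenever the separable part
allows them. Start with any finite separable extension containing a
radical $\theta$ of degree $t\ge3$, and adjoin indeterminates $b,c$ to
both fields to obtain $M/K$. Then $M(b^{1/p}+\theta c^{1/p})$ has
$\alpha_p$-form. If $t\mid p-1$, put
$b'=\prod_{\zeta^t=1}(c+\zeta\theta)^{j(\zeta)}$, where the integer
$j(\zeta)$ represents $\zeta^{-1}\in\F_p$. Then $M((bb')^{1/p})$ has
$\mu_p$-form, with $\xi=1$. In both cases $\rd a$ is proportional to
$\eta_0+\theta^p\eta_1$ with $\eta_0,\eta_1\in\Omega_K$ independent,
so the invariant is indeed $t$.
\end{remark}

\subsection{When $t=m$}

\begin{corollary}\label{tm}
Let $[L:M]=p$ and $t=m\ge3$, where $p\nmid m$ but $m$ need not be
squarefree. Then $L/K$ has exactly two Hopf-Galois structures if it
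has $\alpha_p$-form or $\mu_p$-form, and none otherwise.
\end{corollary}
\begin{proof}
If $\theta$ is a radical of degree $m$, the only member of
$\NN(\theta)$ is the group which multiplies the conjugates of $\theta$
by the $m$th roots of unity. Apply Corollary \ref{large-t}.
\end{proof}

For the $\alpha_p$-form we have $L=K(\theta,x)$, with
$x^p=b+\theta^pc$ and $b,c\in K$. The two regular subgroup schemes
consist of the automorphisms
\begin{align*}
 (\theta,x)&\mapsto(\zeta\theta,\ \zeta x+w), &
 \zeta^m&=1, & w^p&=(1-\zeta^p)b;\\
 (\theta,x)&\mapsto(\zeta\theta,\ x+w\theta), &
 \zeta^m&=1, & w^p&=(\zeta^p-1)c.
\end{align*}

\subsection{When the degree is the product of two primes}

\begin{corollary}
Let $L/K$ be inseparable of degree $pq$, where $p$ is the
characteristic and $q\ne p$ is prime. If $t\le2$, then $L/K$ has
infinitely many Hopf-Galois structures when $\Gamma$ is soluble, and
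none otherwise. If $t\ge3$, it has either exactly two or none. In
particular, $L/K$ is always Hopf-Galois when $q=2$.
\end{corollary}
\begin{proof}
Here $t=1$ or $t=q$. By a theorem of Galois, a transitive group of
degree $q$ normalises a regular subgroup if and only if it is soluble.
The case $t\le2$ now follows from Theorem \ref{GPp} and Corollary
\ref{families}, and the case $t\ge3$ from Corollary \ref{tm}.
\end{proof}

\begin{thebibliography}{CCD20}

\bibitem[AB18]{AB18}
A.~A. Alabdali and N.~P. Byott, \emph{Counting Hopf-Galois structures
on cyclic field extensions of squarefree degree}, J. Algebra
\textbf{493} (2018), 1--19.

\bibitem[AB20]{AB20}
A.~A. Alabdali and N.~P. Byott, \emph{Hopf-Galois structures of
squarefree degree}, J. Algebra \textbf{559} (2020), 58--86.

\bibitem[AP23]{AP}
N. Arvind and S. Panja, \emph{Hopf Galois structures, skew braces for
groups of size $p^nq$: the cyclic Sylow subgroup case},
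arXiv:2309.06848.

\bibitem[Byo96]{Byo96}
N.~P. Byott, \emph{Uniqueness of Hopf Galois structure for separable
field extensions}, Comm. Algebra \textbf{24} (1996), 3217--3228.

\bibitem[BML21]{BML}
N.~P. Byott and I. Martin-Lyons, \emph{Hopf-Galois structures on
non-normal extensions of degree related to Sophie Germain primes},
arXiv:2102.05759.

\bibitem[CCD19]{CCD}
E. Campedel, A. Caranti and I. Del Corso, \emph{Hopf-Galois structures
on extensions of degree $p^2q$ and skew braces of order $p^2q$: the
cyclic Sylow $p$-subgroup case}, arXiv:1912.00901.

\bibitem[Cha76]{Chase}
S.~U. Chase, \emph{Infinitesimal group scheme actions on finite field
extensions}, Amer. J. Math. \textbf{98} (1976), 441--480.

\bibitem[CS69]{CS}
S.~U. Chase and M.~E. Sweedler, \emph{Hopf algebras and Galois
theory}, Lecture Notes in Mathematics, vol.~97, Springer, 1969.

\bibitem[CrS18]{CrS}
T. Crespo and M. Salguero, \emph{Computation of Hopf Galois structures
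on low degree separable extensions and classification of those for
degrees $p^2$ and $2p$}, arXiv:1802.09948.

\bibitem[Dar24]{Dar24}
A. Darlington, \emph{Hopf-Galois structures on separable field
extensions of degree $pq$}, J. Pure Appl. Algebra \textbf{228} (2024);
arXiv:2303.11229.

\bibitem[Dar25]{Dar25}
A. Darlington, \emph{Hopf-Galois structures on separable field
extensions of degree related to Cunningham chains}, arXiv:2508.03384.

\bibitem[DG70]{DG}
M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques, Tome I},
Masson and North-Holland, 1970.

\bibitem[GP87]{GP}
C. Greither and B. Pareigis, \emph{Hopf Galois theory for separable
field extensions}, J. Algebra \textbf{106} (1987), 239--258.

\bibitem[Koc14]{Koch}
A. Koch, \emph{Hopf Galois structures on primitive purely inseparable
extensions}, New York J. Math. \textbf{20} (2014), 779--797.

\bibitem[Mat86]{Mat}
H. Matsumura, \emph{Commutative ring theory}, Cambridge University
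Press, 1986.

\bibitem[Mil80]{Milne}
J.~S. Milne, \emph{\'Etale cohomology}, Princeton University Press,
1980.

\bibitem[TO70]{TO}
J. Tate and F. Oort, \emph{Group schemes of prime order}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{3} (1970), 1--21.

\bibitem[Wat79]{Wat}
W.~C. Waterhouse, \emph{Introduction to affine group schemes},
Graduate Texts in Mathematics, vol.~66, Springer, 1979.

\end{thebibliography}
\end{document}
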